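\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{procedure}{Procedure}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\true}{\mathit{true}}
\newcommand{\nop}{\mathsf{nop}}
\newcommand{\fork}{\mathsf{fork}}
\newcommand{\move}{\mathsf{move}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\mrk}{\mathsf{mark}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\down}{\mathsf{down}}
\newcommand{\req}{\mathsf{request}}
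\newcommand{\serve}{\mathsf{serve}}

\title{Complementing Rabin Tree Automata Is Doubly Exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Automata on infinite trees are usually complemented by determinizing automata on infinite words. For parity and Streett tree automata this costs one exponential. For Rabin tree automata the known constructions are doubly exponential in the number of pairs, while the lower bound inherited from words is singly exponential. We show that the second exponential is necessary, and we determine the cost at the granularity of $2^{\Theta(\cdot)}$. Let $n$ be the state size and $k$ the index size, with $2\le k\le n/12$, and put $N=n\cdot k!$. Complementing a Rabin tree automaton takes $2^{\Theta(N\lg N)}$ states if the output is a Rabin or parity automaton, and $2^{\Theta(N\lg n)}$ states if it is a Streett or Muller automaton. The latter is also the cost of removing alternation from Streett automata on words. We further show that universality, inclusion and equivalence of Rabin tree automata are 2EXPTIME-complete, and that emptiness of alternating Streett word automata is EXPSPACE-complete.
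\end{abstract}

\section{Introduction}
\label{sec:introduction}

Rabin's proof that S2S is decidable rests on the closure of tree automata under complementation~\cite{Rabin69}. The usual modern proof of this lemma has two steps. A tree is rejected exactly when a player, called Pathfinder, has a strategy that finds a rejecting branch in every run, so the complementary automaton guesses such a strategy. It then verifies the guess by running a deterministic word automaton along all branches.

The second step is well understood. Cai and Zhang~\cite{CZ12}, who name tree complementation among their motivations, showed that on words determinization and complementation have the same state complexity $2^{\Theta(\cdot)}$ for B\"uchi, generalized B\"uchi, parity, Streett and Rabin automata. All these bounds are singly exponential in the state size $n$ and the index size $k$. For parity and Streett tree automata the first step is cheap, since Pathfinder needs no memory, and so the cost of complementation is governed by determinization.

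Rabin tree automata are the exception. There Pathfinder has a Streett objective and may need $k!$ memory states. A construction that keeps track of these memory states is doubly exponential in $k$. This does not show that every construction must be. Indeed, Streett determinization once appeared to require two exponentials as well, until Safra found a way to do it with one~\cite{Safra92}. In this paper we show that no such saving is possible for Rabin tree automata. For $2\le k\le n/12$ and $N=n\cdot k!$ we obtain the following bounds.
\begin{itemize}
\item Complementing a Rabin tree automaton into a Rabin or parity tree automaton costs $2^{\Theta(N\lg N)}$ states. For Streett or Muller output the cost is $2^{\Theta(N\lg n)}$. By comparison, Rabin automata on words can be complemented and determinized with $2^{O(nk\lg n)}$ states.
\item Translating an alternating Streett word automaton into a nondeterministic automaton of any of these types, or into a B\"uchi automaton, costs $2^{\Theta(N\lg n)}$ states.
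\end{itemize}
For $k>n/12$ all these costs are $2^{2^{\Theta(n\lg n)}}$. The lower bounds use alphabets of size $O(n^3)$ and place no restriction on the index size of the output. Nor can algorithms escape the blow-up by avoiding complementation: universality, inclusion and equivalence of Rabin tree automata are 2EXPTIME-complete, and emptiness of alternating Streett word automata is EXPSPACE-complete.

\paragraph{Related Work.}
The game-theoretic proof of Rabin's lemma, with strategies that use latest appearance records as memory, is due to Gurevich and Harrington~\cite{GH82}. Singly exponential complementation for parity and Streett tree automata comes from the work of Emerson and Jutla~\cite{EJ91}, Safra~\cite{Safra92}, Klarlund~\cite{Klarlund94}, and Muller and Schupp~\cite{MS95}. A Rabin tree automaton can be complemented by first converting it to a parity automaton~\cite{BLV96}, which gives $2^{N k^{O(1)}\lg n}$ states. On words, Rabin complementation costs $2^{\Theta(nk\lg n)}$~\cite{KV05,CZL09}, and we know of no stronger earlier lower bound for trees. Safra and Vardi~\cite{SV89} proved a doubly exponential lower bound on words for the more succinct Emerson--Lei conditions.

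Alternation can be removed with one exponential from B\"uchi automata~\cite{MH84}, and also from parity and Rabin automata. Boker, Kuperberg, Lehtinen and Skrzypczak~\cite{BKLS20} give such a construction and point out that it fails for Streett automata, for lack of memoryless strategies. The factorial memory requirement of Streett games is due to Dziembowski, Jurdzi\'nski and Walukiewicz~\cite{DJW97}; see also Horn~\cite{Horn05}.

\paragraph{Our Approaches.}
The lower bounds come from one simulation. We show that $k$ Rabin pairs let a tree automaton behave as if it stored a linear order on $k$ elements, at an additive cost of $O(k)$ states and a doubling of the original ones. The automaton simply asserts comparisons when it needs them, and Pathfinder may challenge any assertion. We encode a comparison by Rabin pairs as Casares, Pilipczuk, Pilipczuk, Souza and Thejaswini~\cite{CPPST24} do in their hardness proof for finite Rabin games, which is in the line of the NP-hardness proof of~\cite{EJ99}. What is new here is the use of this encoding to run $k!$ independent word automata on one set of states.

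We then carry two counting arguments over to trees. One is Michel's permutation argument~\cite{Michel88}, in the form given to it by Yan~\cite{Yan08}, which works against all acceptance conditions. The other is the memory bound for Streett games, applied with $\Theta(N)$ pairs in place of $k$.

For the upper bounds we do not determinize the product with Pathfinder's memory. We guess a decomposition of the game in the style of Zielonka~\cite{Zielonka98} and verify each of its $O(k!)$ parts with a separate Safra tree of size $O(n)$. For large $k$ we prune the decomposition with the idea of minimal sets from~\cite{CZ12}.

\paragraph{Paper Organization.}
Section~\ref{sec:preliminaries} fixes notation and lists the known results that we use. Section~\ref{sec:simulation} gives the simulation. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and the upper bounds. Section~\ref{sec:complexity} derives the state complexities and the complexity of the decision problems, and Section~\ref{sec:conclusion} closes with a summary and open questions.

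\section{Preliminaries}
\label{sec:preliminaries}

\paragraph{Basic Notations.}
The interval $\{i,\ldots,j\}$ is written $[i..j]$. Throughout, $n\ge2$ is the state size and $k\ge2$ the index size of the given automaton, and
\[
I=[1..k],\qquad \mu=\min(n,k),\qquad N=n\cdot\mu!\,.
\]
Let $\Pi$ be the set of linear orders on $I$. For $\pi\in\Pi$, the elements of $I$ in increasing order are $\pi[1],\ldots,\pi[k]$.

\paragraph{Trees.}
A \emph{tree} over $\Sigma$ is a map $t:\{0,1\}^*\to\Sigma$. A node $u$ is \emph{below} $v$ if $v$ is a prefix of $u$, possibly $u$ itself. A node is \emph{even} if its depth is even. A \emph{branch} is an infinite path from the root. When convenient we regard an $\omega$-word as a tree with the single direction $0$.

\paragraph{Automata and Runs.}
A (nondeterministic) tree automaton is a tuple $\calA=\langle Q,q_0,\Sigma,\Delta,\calF\rangle$ with $\Delta\subseteq Q\times\Sigma\times Q\times Q$. A \emph{run} over $t$ is a map $\varrho:\{0,1\}^*\to Q$ such that $\varrho(\epsilon)=q_0$ and $(\varrho(v),t(v),\varrho(v0),\varrho(v1))\in\Delta$ for all $v$. It is accepting if every branch satisfies $\calF$, and $\scrL(\calA)$ is the set of trees that have an accepting run. Word automata are defined in the same way. We assume one initial state and at least one transition for every state and letter, which costs at most two extra states.

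Equivalently, two players move down $t$: \emph{Automaton} chooses a transition and \emph{Pathfinder} chooses a direction. Automaton wins if the sequence of states satisfies $\calF$. His winning strategies are the accepting runs.

\paragraph{Acceptance Conditions and Types.}
Let $\Inf$ be the set of states that occur infinitely often on a path, and let $G,B:I\to2^Q$.
\begin{itemize}[noitemsep]
\item \emph{Muller}, $\calF\subseteq2^Q$: $\Inf\in\calF$.
\item \emph{Rabin}, $[G,B]_I$: for some $i\in I$, $\Inf$ meets $G(i)$ and does not meet $B(i)$.
\item \emph{Streett}, $\langle G,B\rangle_I$: for all $i\in I$, if $\Inf$ meets $G(i)$ then it meets $B(i)$.
\item \emph{Parity}: states carry integer priorities, and the least priority in $\Inf$ is even.
\item \emph{B\"uchi}, $F\subseteq Q$: $\Inf$ meets $F$.
\end{itemize}
A B\"uchi condition is a parity condition. A parity condition is both a Rabin and a Streett condition, and all of them are Muller conditions.

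\paragraph{Games and Alternation.}
An \emph{arena} is a directed graph without dead ends whose vertices are divided between two players, Eve and Adam. A \emph{subarena} is a subgraph without dead ends. It may be empty and need not be induced.

An \emph{alternating automaton} assigns to every state $q$ and letter $a$ a positive Boolean formula $\delta(q,a)$, without constants, whose atoms are pairs of a direction and a state. Its \emph{acceptance game} on $t$ starts at $(\epsilon,q_0)$. From $(v,q)$ Eve moves to a vertex $(v,q,A)$, where $A$ is a set of atoms satisfying $\delta(q,t(v))$. Adam then chooses $(d,q')\in A$ and moves to $(vd,q')$. The input is accepted if Eve can enforce the acceptance condition.

The \emph{dual} $\calA^\partial$ of a tree automaton $\calA$ with condition $[G,B]_I$ is the alternating tree automaton with the same states, condition $\langle G,B\rangle_I$, and
\[
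\delta(q,a)=\bigwedge_{(q,a,q',q'')\in\Delta}\big((0,q')\vee(1,q'')\big).
\]
Replacing direction $1$ by $0$ in these formulas yields an alternating Streett word automaton $\calA^\flat$.

\begin{lemma}[Known Results]
\label{lem:known}
\leavevmode
\begin{enumerate}[label=(\alph*),noitemsep]
\item $\scrL(\calA^\partial)$ is the complement of $\scrL(\calA)$~\cite{MS87}.
\item A B\"uchi word automaton with $n$ states, over any alphabet, has an equivalent deterministic Rabin automaton with $2^{O(n\lg n)}$ states and $O(n)$ pairs~\cite{Safra88}.
\item A Rabin or Streett automaton with $M$ states and $K\ge2$ pairs has an equivalent parity automaton with $M\cdot2^{O(K\lg K)}$ states and $O(K)$ priorities~\cite{Safra92,BLV96}. On words it also has an equivalent B\"uchi automaton with $M\cdot2^{O(K)}$ states (see~\cite{SV89}).
\item On a finite arena, a player who can enforce a Rabin condition can do so with a memoryless strategy~\cite{EJ99,Klarlund94}.
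\end{enumerate}
\end{lemma}

Directions play no role in the acceptance game on a tree whose labels depend only on the depth. So by (a), $\calA^\flat$ accepts a word $w$ if and only if $\calA$ rejects the tree that has $w(j)$ at all nodes of depth $j$.

\section{Storing an Order in the Acceptance Condition}
\label{sec:simulation}

We first define word automata that can consult a fixed order $\pi\in\Pi$. We then simulate them by Rabin tree automata whose states do not contain $\pi$.

\begin{definition}[Guarded Automata]
\label{def:guarded}
A \emph{guarded automaton} $\calC$ over $\Sigma$ has a finite set $P$ of states, which includes an \emph{idle state} $\iota$ and \emph{final states} $f_1,\ldots,f_k$, all distinct. Every letter $a$ is assigned a two-element set $e(a)\subseteq I$. A transition $p\xrightarrow{a,\,\phi}q$ carries a \emph{guard} $\phi$, which is either $\true$ or a comparison $i\prec j$ with $\{i,j\}=e(a)$. Every state has a transition on every letter, and $\iota\xrightarrow{a,\,\true}\iota$ for all $a$. For $\pi\in\Pi$, a \emph{$\pi$-run} is a finite or infinite run from $\iota$ whose guards all hold in $\pi$.
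\end{definition}

An $\omega$-word $w$ is \emph{safe} if for every $\pi\in\Pi$
\begin{enumerate}[label=(S\arabic*),noitemsep]
\item no $\pi$-run over a prefix of $w$ visits a final state other than $f_{\pi[k]}$, and
\item no $\pi$-run over $w$ visits final states infinitely often.
\end{enumerate}
It is \emph{$\pi$-live} if every suffix of $w$ has a $\pi$-run that visits final states infinitely often. Because of the loops at $\iota$, it suffices to find such runs from infinitely many starting positions. In particular, changing a finite prefix preserves $\pi$-liveness.

One step of $\calC$ will be simulated on two levels of a tree. A tree is \emph{stuttered} if every even node has the same label as its two children. The \emph{trace} of a branch is the sequence of labels at its even nodes. We write $t_w$ for the stuttered tree all of whose traces equal $w$.

\begin{definition}[Safe Trees and Live Trees]
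A stuttered tree is \emph{safe} if all its traces are safe. It is \emph{live} if there are an order $\pi$ and a node $v$ such that every node below $v$ lies on a branch with a $\pi$-live trace.
\end{definition}

In the following procedure, $s\xrightarrow{a}\{s',s''\}$ stands for the two transitions $(s,a,s',s'')$ and $(s,a,s'',s')$. Thus it is always Automaton who decides which child receives which state.

\begin{procedure}[Simulation]
\label{pro:simulation}
Given $\calC$, the Rabin tree automaton $\calA_\calC$ has states $p$ and $\bar p$ for $p\in P$, states $g_i$ and $b_i$ for $i\in I$, and a state $\top$. The initial state is $\iota$. The pairs are
\[
G(i)=\{f_i,g_i,\top\},\qquad B(i)=\{b_i\}\qquad(i\in I).
\]
The transitions on a letter $a$ are
\begin{align*}
p&\xrightarrow{a}\{\bar q,\top\}\quad\text{if }p\xrightarrow{a,\,\true}q,
& \bar q&\xrightarrow{a}\{q,\top\},\\
p&\xrightarrow{a}\{\bar q,b_j\}\quad\text{if }p\xrightarrow{a,\,i\prec j}q,
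& g_i&\xrightarrow{a}\{\bar\iota,\top\},\\
b_j&\xrightarrow{a}\{g_i,\top\}\quad\text{if }e(a)=\{i,j\},
& \top&\xrightarrow{a}\{\top,\top\},\\
b_j&\xrightarrow{a}\{\top,\top\}\quad\text{if }j\notin e(a).
\end{align*}
\end{procedure}

The automaton has $2|P|+2k+1$ states and $k$ pairs. When Automaton uses the guard $i\prec j$ and Pathfinder moves to $b_j$, we say that she \emph{challenges} the guard. On a stuttered tree the play then passes through $b_j,g_i,\bar\iota$ and reaches $\iota$ at an even node, unless she moves to $\top$.

Pathfinder will choose her challenges with an index appearance record. We use the following standard property of such records.

\begin{lemma}[Queues]
\label{lem:queue}
Suppose that a linear order on a finite set is updated infinitely often, each time by moving one element to the end. Let $Z$ be the set of elements moved finitely often. From some time on, no element of $Z$ is moved and $Z$ is a proper initial segment of the order.
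\end{lemma}

\begin{proof}
Some element is outside $Z$. Wait for the last move of an element of $Z$, and then until every other element has been moved once more.
\end{proof}

\begin{theorem}[Simulation: Correctness]
\label{thm:simulation}
$\calA_\calC$ accepts every live tree and rejects every safe tree.
\end{theorem}

\begin{proof}
(Live trees.) Let $\pi$ and $v$ witness liveness. We may assume that $v$ is even. Automaton first walks to $v$ using the loops at $\iota$, and sends $\top$ off the path. At $v$, and whenever the play returns to $\iota$ after a challenge, he picks a branch through the current node with a $\pi$-live trace. He also picks a $\pi$-run over the rest of that trace that visits final states infinitely often. He simulates this run, sending the states $\bar q$ and $q$ along the chosen branch.

A play that reaches $\top$ is won by Automaton. Consider any other play. If it has finitely many challenges, it eventually follows one of the chosen runs. Then it visits some $f_i$ infinitely often and every $b_j$ finitely often. If it has infinitely many challenges, let $j$ be the $\pi$-least index such that $g_j$ is visited infinitely often. All guards used by Automaton hold in $\pi$. Hence each visit to $b_j$ is followed directly by a visit to some $g_i$ with $i$ before $j$ in $\pi$. By the choice of $j$ this happens finitely often, so pair $j$ is satisfied.

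(Safe trees.) Pathfinder never moves to $\top$. She keeps an order $\sigma\in\Pi$, initially arbitrary. She challenges a guard $i\prec j$ exactly when it is false in $\sigma$, and then she moves $j$ to the end of $\sigma$.

Fix a resulting play, and let $w$ be the trace of its branch. The challenges cut the play into stretches that begin in $\iota$ and during which $\sigma$ is constant. Preceded by loops at $\iota$, each stretch is a $\sigma$-run over $w$ or over a prefix of $w$. By (S1), the only final state that it can visit is $f_{\sigma[k]}$.

If there are finitely many challenges, then (S2) applies to the last stretch, and every $G(i)$ is visited finitely often. Otherwise let $Z$ be the set of indices $j$ such that $b_j$ is visited finitely often, and consider the play after the time given by Lemma~\ref{lem:queue}. We have $\sigma[k]\notin Z$, so no $f_i$ with $i\in Z$ is visited. If $i\prec j$ is challenged, then $j\notin Z$ and $j$ precedes $i$ in $\sigma$, so $i\notin Z$. Hence no $g_i$ with $i\in Z$ is visited either. Therefore $G(i)$ is visited finitely often for $i\in Z$, and $B(i)$ is visited infinitely often for $i\notin Z$. No pair is satisfied.
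\end{proof}

\section{Lower Bounds}
\label{sec:lower}

By Theorem~\ref{thm:simulation}, a complement of $\calA_\calC$ accepts every safe tree and no live tree. We show that for a suitable $\calC$ this alone makes it large.

\begin{definition}[The Automaton $\calU_{m,k}$]
For $m\ge2$, the guarded automaton $\calU_{m,k}$ has the states $\iota,c,z,f_1,\ldots,f_k$ and the \emph{tracks} $1,\ldots,m$. Its letters are as follows, for states $p,q$ and distinct $i,j\in I$.
\begin{itemize}[noitemsep]
\item $\nop$, which has no effect.
\item $\fork(p,q)$: from $p$, stay in $p$ or go to $q$.
\item $\move(p,q)$, for $p\neq\iota$: from $p$, go to $q$.
\item $\test(i,j,q)$: from $c$, stay in $c$ with guard $i\prec j$, or go to $q$ with guard $j\prec i$.
\end{itemize}
From every other state a letter only loops, and all unspecified guards are $\true$. We set $e(\test(i,j,q))=\{i,j\}$, and $e(a)=\{1,2\}$ for the other letters.
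\end{definition}

For $\sigma\in\Pi$, $p\in[1..m]\cup\{z\}$ and $q\ne c$, define the words
\begin{align*}
\move_\sigma(p,q)&=\move(p,c)\ \Big(\prod_{s=1}^{k-1}\test(\sigma[s],\sigma[s+1],p)\Big)\ \move(c,q),\\
\mrk_\sigma(p,q)&=\move_\sigma(p,f_{\sigma[k]})\ \move(f_{\sigma[k]},q).
\end{align*}
A $\pi$-run in $c$ passes all $k-1$ tests if and only if $\pi=\sigma$. At the first failed test it returns to $p$ and stays there.

Call $\iota$, $z$ and the tracks \emph{resting} states, and let $p,q\in[1..m]\cup\{z\}$. A $\pi$-run that enters $\move_\sigma(p,q)$ or $\mrk_\sigma(p,q)$ in a resting state $s$ leaves it in $q$ if $s=p$ and $\pi=\sigma$, and in $s$ otherwise. It visits a final state exactly when the word is $\mrk_\sigma(p,q)$ and the first case applies. That state is then $f_{\pi[k]}$. Consequently (S1) holds for every concatenation of such words, of $\nop$, and of forks between resting states. All words in this section have this form.

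In effect, the input can now control $k!$ separate copies of the tracks, one for each order.

\subsection{Lower Bound I: Arbitrary Acceptance}

Let $\Gamma$ be the group of all families $\gamma=(\gamma_\pi)_{\pi\in\Pi}$ of permutations of $[1..m]$. It has $(m!)^{k!}$ elements. For distinct tracks $r$ and $r'$, the word
\[
\move_\sigma(r,z)\ \move_\sigma(r',r)\ \move_\sigma(z,r')
\]
exchanges $r$ and $r'$ in $\sigma$-runs and has no effect for the other orders. So for each $\gamma\in\Gamma$ there is a word $x_\gamma$ that, for all $\pi$ and $r$, takes a $\pi$-run from $r$ to $\gamma_\pi(r)$. It keeps $\iota$ in place and causes no visit to a final state. Further, let
\[
\start=\prod_{r=1}^m\fork(\iota,r),\qquad
y_r=\fork(r,z)\prod_{\sigma\in\Pi}\mrk_\sigma(z,r-1),\qquad
\down=y_m y_{m-1}\cdots y_2 .
\]
Over $\down$, a $\pi$-run can go from track $r$ to exactly the tracks $r'\le r$. It visits a final state on the way if and only if $r'<r$. A \emph{block} is a word
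\[
\beta(\gamma,\eta)=(\start\ x_\gamma)\,(x_{\eta^{-1}}\ \down)\qquad(\gamma,\eta\in\Gamma),
\]
and its \emph{cut} is the first position of the second bracket.

\begin{lemma}
\label{lem:blocks}
An infinite concatenation of blocks $\beta(\theta,\theta)$, $\theta\in\Gamma$, is safe. If $\gamma_\pi\neq\eta_\pi$, then a concatenation of such blocks and of infinitely many blocks $\beta(\gamma,\eta)$ is $\pi$-live.
\end{lemma}

\begin{proof}
Over $\beta(\theta,\theta)$, a run that leaves $\iota$ ends on a track. A run that starts on track $r$ ends on a track $r'\le r$, with $r'<r$ if it visits a final state. This gives (S2).

For the second claim, the permutation $\eta_\pi^{-1}\circ\gamma_\pi$ is not the identity, so it maps some $r$ to a larger track. A $\pi$-run can enter track $r$ during $\start$ in any block. It can return to $r$ at the end of this and every later block. In each block $\beta(\gamma,\eta)$ it does so by descending during $\down$, and thereby visits a final state.
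\end{proof}

\begin{theorem}[Lower Bound for Muller Output]
\label{thm:lower-muller}
Let $\calB$ be a Muller tree automaton that accepts $t_w$ for every safe word $w$ of $\calU_{m,k}$ and accepts no live tree. Then $\calB$ has at least $(m!)^{k!}$ states.
\end{theorem}

\begin{proof}
Let $u=\prod_{\gamma\in\Gamma}\beta(\gamma,\gamma)$. The word $w=u^\omega$ is safe. Let $T$ be the tree $t_w$ additionally labeled with an accepting run of $\calB$. The \emph{type} of a node consists of its state and its depth modulo $2|u|$.

Choose a node $v_0$ such that the set of types below $v_0$ is minimal. Each of these types then occurs below every node that is below $v_0$. Let $S$ be the set of states below $v_0$. Some branch through $v_0$ visits every state of $S$ infinitely often, so $S$ is an accepting set of $\calB$.

For each $\gamma\in\Gamma$, choose an even node $v_\gamma$ below $v_0$ at the cut of a block $\beta(\gamma,\gamma)$. We claim that these nodes carry distinct states. Suppose that $v_\gamma$ and $v_\eta$ carry the same state, where $\gamma\neq\eta$.

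Consider the nodes $y$ strictly below $v_\eta$ that have the type of $v_\gamma$ and for which the path from $v_\eta$ to $y$ visits all of $S$. Let $Y$ be the set of topmost such nodes. By the choice of $v_0$, every node below $v_\eta$ has an element of $Y$ above or below it. Let $T'$ be the subtree of $T$ at $v_\eta$. In $T$, replace the subtree at each $y\in Y$ by a copy of $T'$. Do the same in each new copy, and so on forever. Call the limit $T^*$, and call the roots of the copies \emph{junctions}.

Junctions are even nodes, and a replacement does not change the state at a junction. So $T^*$ is a stuttered tree labeled with a run of $\calB$. A branch with finitely many junctions has the same suffix of states as some branch of $T$. A branch with infinitely many junctions has $\Inf=S$. Hence the run is accepting.

On the other hand, every node of $T^*$ below $v_\eta$ lies on a branch with infinitely many junctions. The trace of such a branch has a block $\beta(\gamma,\eta)$ around each junction and blocks $\beta(\theta,\theta)$ elsewhere. Fix $\pi$ with $\gamma_\pi\neq\eta_\pi$. By Lemma~\ref{lem:blocks} all these traces are $\pi$-live. Thus $\calB$ accepts a live tree, a contradiction.
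\end{proof}

\subsection{Lower Bound II: Rabin Acceptance}

Let $X$ be a finite nonempty set. Consider finite nonempty directed multigraphs whose edges are labeled by pairs $(x,y)$ of distinct elements of $X$. An edge labeled $(x,y)$ \emph{requests} $x$ and \emph{serves} $y$. Such a graph is a \emph{scheduler} on $X$ if, for all distinct $x,y\in X$, every vertex has an outgoing edge labeled $(x,y)$ or $(y,x)$. It is \emph{fair} if every closed walk serves all elements that it requests. The next lemma is a form of the known memory bound for Streett games. We include a proof of the form that we need.

\begin{lemma}[cf.~\cite{DJW97,Horn05}]
\label{lem:scheduler}
A fair scheduler on $X$ has at least $|X|!$ vertices.
\end{lemma}

\begin{proof}
We use induction on $|X|$. The case $|X|=1$ is trivial. Keep exactly one outgoing edge for each vertex and each set $\{x,y\}$. For $x\in X$, let $S_x$ be a bottom strongly connected component of the graph obtained by deleting the edges that serve $x$.

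An edge that starts in $S_x$ and does not serve $x$ lies on a closed walk that does not serve $x$. By fairness it does not request $x$. So at every vertex of $S_x$ the edge for $\{x,y\}$ serves $x$, for all $y\ne x$. It follows that the sets $S_x$ are pairwise disjoint. The edges that start in $S_x$ and do not mention $x$ stay in $S_x$, and they form a fair scheduler on $X\setminus\{x\}$. Hence $|S_x|\ge(|X|-1)!$ for each $x$.
\end{proof}

Now take $X=\Pi\times[1..m]$. For $x=(\sigma,r)$, let
\[
\req(x)=\fork(\iota,r)\ \mrk_\sigma(r,r),\qquad \serve(x)=\move_\sigma(r,z).
\]
Let $w$ be an infinite concatenation of these words and $\nop$. A $\pi$-run over $w$ that leaves $\iota$ rests on a single track $r$ until $(\pi,r)$ is served, and then in $z$ forever. While on $r$, it visits a final state exactly at the requests of $(\pi,r)$. Therefore $w$ is safe if every element requested infinitely often is served infinitely often. If instead some $(\pi,r)$ is requested infinitely often and served finitely often, then $w$ is $\pi$-live.

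\begin{theorem}[Lower Bound for Rabin Output]
\label{thm:lower-rabin}
Let $\calB$ be a Rabin tree automaton that accepts every safe tree of $\calU_{m,k}$ and no live tree. Then $\calB$ has at least $(m\cdot k!)!$ states.
\end{theorem}

\begin{proof}
Fix $h\ge1$ and a surjection from $\{0,1\}^{2h}$ onto the two-element subsets of $X$. We define a game between \emph{Builder} and Pathfinder that starts in the initial state of $\calB$. In each step Builder writes a letter and chooses a transition of $\calB$ on it from the current state. Pathfinder chooses a direction, which determines the next state.

Steps are grouped in rounds. In a round, Builder first has to write $\nop$ for $2h$ steps. The directions chosen in these steps name a two-element subset of $X$. Builder orders it as $(x,y)$ in either way, and then has to write $\req(x)\,\serve(y)$ with every letter doubled. Builder wins if the sequence of states satisfies the Rabin condition of $\calB$. The game has a finite arena whose vertices record the current state and the moves made in the current round. In particular, a vertex at the start of a round is just a state of $\calB$. A winning strategy of Builder defines a stuttered tree and an accepting run over it.

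Builder has a winning strategy. She keeps a linear order on $X$, serves the earlier of the two named elements, and moves that element to the end. This rule defines a stuttered tree. On each branch, by Lemma~\ref{lem:queue}, the elements served finitely often eventually form an initial segment that is no longer served. From then on they are not requested either, since the requested element always comes after the served one. So the tree is safe, and Builder can take her transitions from an accepting run over it.

By Lemma~\ref{lem:known}(d) she has a memoryless winning strategy. Let $t$ be the tree that it defines, so that $t\in\scrL(\calB)$. Form the graph whose vertices are the states that occur at the start of a round under this strategy. Its edges are the possible rounds, each labeled by its pair $(x,y)$. A bottom strongly connected component $S$ of this graph is a scheduler on $X$.

Suppose that a closed walk in $S$ requests some $(\pi,r)$ without serving it. Let $v$ be a node of $t$ at which a round starts in a state of $S$. From any node below $v$, Pathfinder can finish the current round, steer to the closed walk, and repeat it forever. The resulting trace is $\pi$-live. So $t$ is live, a contradiction. Hence $S$ is fair, and $|S|\ge(m\cdot k!)!$ by Lemma~\ref{lem:scheduler}.
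\end{proof}

\section{Upper Bounds}
\label{sec:upper}

By Lemma~\ref{lem:known}(a) it suffices to remove alternation from Streett automata. Fix an alternating automaton on words or trees with state set $Q$, $|Q|=n$, and condition $\langle G,B\rangle_I$. Fix also an input $t$. All subarenas below are subarenas of the acceptance game on $t$. We identify a set of states with the set of Eve's vertices $(v,q)$ such that $q$ is in the set. A subarena $H$ is \emph{good} if Eve wins from each of its vertices when both players are confined to the edges of $H$.

\subsection{Decomposing the Game}

\begin{definition}[Reductions]
For $i\in I$, an \emph{$i$-reduction} of a subarena $H$ is a pair $(D,H')$ of subarenas with $H'\subseteq D\subseteq H$ such that
\begin{enumerate}[label=(R\arabic*),noitemsep]
\item $D$ contains all vertices of $H$, and all edges of $H$ that leave a vertex of Adam;
\item $H'$ has no vertex in $G(i)\cup B(i)$;
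\item every infinite path in $D$ that avoids $B(i)$ has all but finitely many of its edges in $H'$.
\end{enumerate}
\end{definition}

The next two lemmas restate Zielonka's decomposition~\cite{Zielonka98} in these terms.

\begin{lemma}
\label{lem:decompose}
If $H$ is good and $i\in I$, then $H$ has an $i$-reduction $(D,H')$ in which $H'$ is good.
\end{lemma}

\begin{proof}
We partition the vertices of $H$ into a well-ordered sequence of layers, by transfinite induction. Edges are always edges of $H$. The first layer consists of the vertices in $B(i)$. Let $W$ be the union of the layers defined so far, and suppose that the set $R$ of remaining vertices is not empty.

\emph{Case 1: some vertex of $R$ belongs to Eve and has an edge into $W$, or belongs to Adam and has all its edges into $W$.} This vertex alone is the next layer.

\emph{Case 2: otherwise.} Eve cannot leave $R$, and Adam can always stay in $R$. Fix a winning strategy of Eve in $H$ from some vertex of $R$. A \emph{history} is a finite play from this vertex that follows the strategy and stays in $R$. Every history can be prolonged. Since $R$ avoids $B(i)$, no infinite play made of histories visits $G(i)$ infinitely often. So there is a history none of whose extensions to a history, itself included, ends in $G(i)$. The next layer is the set $U$ of last vertices of these extensions. Every edge from a vertex of Adam in $U$ leads to $U\cup W$. The subgraph induced by $U$ is a good subarena: from a vertex of $U$, Eve continues her strategy after an extension that ends in this vertex.

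Let $H'$ be the disjoint union of the subgraphs induced by the layers of Case~2. It is good and satisfies (R2). Let $D$ have all vertices of $H$ and the following edges: the edges of $H'$, all edges leaving a vertex of Adam or of the first layer, and one edge into an earlier layer for each vertex of Eve from Case~1. Then $D$ has no dead ends and satisfies (R1). An edge of $D$ that starts outside $B(i)$ either belongs to $H'$ and stays in its layer, or leads to an earlier layer. Since the layers are well-ordered, (R3) follows.
\end{proof}

\begin{lemma}
\label{lem:compose}
Let $H$ be a subarena, and let $J\subseteq I$ be such that Eve wins every play in $H$ that visits each $B(i)$, $i\in J$, infinitely often. If for each $i\in J$ there is an $i$-reduction $(D_i,H_i)$ of $H$ with $H_i$ good, then $H$ is good.
\end{lemma}

\begin{proof}
If $J=\emptyset$, every play is winning. Otherwise Eve keeps a current index $i\in J$ and advances it cyclically whenever $B(i)$ is visited. Outside $H_i$ she takes any edge of $D_i$. At a vertex of $H_i$, she considers the longest suffix of the play that is a path in $H_i$ and began after the last advance. She follows her winning strategy in $H_i$ from the first vertex of this suffix.

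If the index advances infinitely often, she wins by the assumption on $J$. Otherwise the play eventually stays in some $D_i$ and avoids $B(i)$. By (R3) it eventually uses only edges of $H_i$. It then has a suffix that follows a winning strategy.
\end{proof}

We iterate the decomposition along a finite tree of index sequences. For $\alpha\in I^*$, let $Q_\alpha$ be $Q$ without the sets $G(i)\cup B(i)$ for $i$ occurring in $\alpha$. Consider the sets $B(i)\cap Q_\alpha$ for those $i$ with $G(i)\cap Q_\alpha\neq\emptyset$. For each set that is inclusion-minimal among them, select one such index $i$. Let $J_\alpha$ be the set of selected indices. Finally, let $\calT\subseteq I^*$ be the least set that contains $\epsilon$ and contains $\alpha i$ whenever $\alpha\in\calT$ and $i\in J_\alpha$.

\begin{lemma}
\label{lem:count}
$|\calT|\le3\,\mu!$.
\end{lemma}

\begin{proof}
No index is repeated in a sequence of $\calT$, so $|\calT|\le\sum_{j=0}^k k!/j!\le3\,k!$. To obtain $|\calT|\le3\,n!$, we show by induction on $s=|Q_\alpha|$ that the subtree at $\alpha$ has at most $3\,s!-1$ nodes. The sets $B(i)\cap Q_\alpha$, $i\in J_\alpha$, form an antichain, and $|Q_{\alpha i}|<s$. For $s\le1$ there are thus at most two nodes. Let $s\ge2$. If $|J_\alpha|\le1$, there are at most $3(s-1)!\le3\,s!-1$ nodes. If $|J_\alpha|\ge2$, put $s_i=|B(i)\cap Q_\alpha|$. Lubell's inequality for antichains~\cite{Lubell66} states that $\sum_{i\in J_\alpha}s_i!\,(s-s_i)!\le s!$. So the number of nodes is at most $1+\sum_{i\in J_\alpha}\big(3(s-s_i)!-1\big)\le3\,s!-1$.
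\end{proof}

\begin{definition}[Certificates]
A \emph{certificate} for $t$ consists of subarenas $H_\alpha$ for $\alpha\in\calT$ and $D_\alpha$ for $\alpha\in\calT\setminus\{\epsilon\}$ such that
\begin{enumerate}[label=(C\arabic*),noitemsep]
\item $H_\epsilon$ contains the initial vertex and, with each of its vertices of Adam, all edges of the acceptance game that leave this vertex;
\item $(D_{\alpha i},H_{\alpha i})$ is an $i$-reduction of $H_\alpha$ for every $\alpha i\in\calT$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:certificate}
The input $t$ is accepted if and only if it has a certificate.
\end{lemma}

\begin{proof}
If $t$ is accepted, let $H_\epsilon$ be induced by Eve's winning region. It is good and satisfies (C1). Apply Lemma~\ref{lem:decompose} downwards along $\calT$.

Conversely, take a certificate. By (R2), all vertices of Eve in $H_\alpha$ lie in $Q_\alpha$. If $G(j)$ meets $Q_\alpha$, then $B(i)\cap Q_\alpha\subseteq B(j)$ for some $i\in J_\alpha$. So Eve wins every play in $H_\alpha$ that visits each $B(i)$, $i\in J_\alpha$, infinitely often. By Lemma~\ref{lem:compose} and induction from the leaves of $\calT$, every $H_\alpha$ is good. Adam cannot leave $H_\epsilon$ by (C1), so Eve wins the acceptance game.
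\end{proof}

\subsection{Checking a Certificate}

The \emph{slice} of a family of subgraphs $H_\alpha,D_\alpha$ at a node $v$ says which of the vertices $(v,q)$ and $(v,q,A)$, and which of the edges leaving them, belong to each subgraph. Once the name $v$ is dropped, there are finitely many possible slices.

\begin{procedure}[Alternation Removal]
\label{pro:removal}
The nondeterministic automaton $\calB$ guesses the slice at $v$ in its transition at $v$. Apart from a separate initial state, in which it also guesses the sets below for the root, its state at $v$ has two components.
\begin{enumerate}
\item \emph{Local checks.} It stores the sets $\{q\mid(v,q)\in H_\alpha\}$ for $\alpha\in\calT$. These also describe the vertices $(v,q)$ of $D_{\alpha i}$, by (R1). Each requirement on a certificate other than (R3) involves only one slice and the sets stored at its node and at the children of that node. The transitions enforce these requirements.
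\item \emph{Path checks.} For each $\alpha i\in\calT$, consider the following B\"uchi word automaton, which reads the slices and directions along a branch. It waits for some time, and then guesses a path in $D_{\alpha i}$ that follows the branch and avoids $B(i)$. It remembers the current state $q$ of the path and whether one of the last two edges was outside $H_{\alpha i}$. It accepts if the latter holds infinitely often. This takes $O(n)$ states. Determinize this automaton by Lemma~\ref{lem:known}(b), and read its Rabin pairs as Streett pairs, which complements it. $\calB$ runs all these deterministic automata along every branch.
\end{enumerate}
The acceptance condition of $\calB$ consists of all their Streett pairs.
\end{procedure}

\begin{theorem}[Alternation Removal: Correctness and Size]
\label{thm:upper}
An alternating Streett automaton on words or trees with state size $n$ and index size $k$ has an equivalent nondeterministic Streett automaton with $2^{O(N\lg n)}$ states and $O(N)$ pairs.
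\end{theorem}

\begin{proof}
Every infinite path in the acceptance game follows a branch. So the path checks succeed on all branches exactly when (R3) holds for all $\alpha i\in\calT$. Hence $\calB$ accepts the inputs that have a certificate, and Lemma~\ref{lem:certificate} applies. The slices are not stored in the states. The first component has $2^{n|\calT|}$ values, the second has $2^{O(|\calT|n\lg n)}$ values, and there are $O(n|\calT|)$ pairs. Lemma~\ref{lem:count} gives the bounds.
\end{proof}

\section{Complexity}
\label{sec:complexity}

The \emph{cost} of a translation is the number of states needed in the worst case over all automata with at most $n$ states and $k$ pairs.

\begin{theorem}[Rabin Tree Complementation: Complexity]
\label{thm:main}
Let $2\le k\le n/12$, so that $N=n\cdot k!$. The cost of complementing Rabin tree automata is
\begin{itemize}[noitemsep]
\item $2^{\Theta(N\lg N)}$ if the output is a Rabin or parity automaton, and
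\item $2^{\Theta(N\lg n)}$ if the output is a Streett or Muller automaton.
\end{itemize}
For $k>n/12$ it is $2^{2^{\Theta(n\lg n)}}$ in all four cases. The same bounds hold for translating alternating Streett tree automata into nondeterministic ones. The lower bounds hold over alphabets of size $O(n^3)$.
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper} and Lemma~\ref{lem:known}(a) and (c). For $k>n/12$ we use $N\le n\cdot n!$.

Let $k\le n/12$ and $m=\lfloor(n-4k-7)/2\rfloor$. Since $k\ge2$, we have $m\ge(n-8k)/2\ge n/6\ge4$. Let $\calA$ be obtained from $\calU_{m,k}$ by Procedure~\ref{pro:simulation}. It has $2m+4k+7\le n$ states, $k$ pairs and $O(n^3)$ letters. By Theorem~\ref{thm:simulation}, every complement of $\calA$ accepts all safe trees and no live tree. It therefore has at least $(m!)^{k!}=2^{\Omega(N\lg n)}$ states by Theorem~\ref{thm:lower-muller}. If it is a Rabin automaton, it has at least $(m\cdot k!)!=2^{\Omega(N\lg N)}$ states by Theorem~\ref{thm:lower-rabin}. For $k>n/12$ and $n\ge24$, use only $\lfloor n/12\rfloor$ pairs. For alternating automata, take $\calA^\partial$.
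\end{proof}

\begin{theorem}[Streett Alternation Removal on Words: Complexity]
\label{thm:words}
The cost of translating alternating Streett word automata into nondeterministic B\"uchi, parity, Rabin, Streett or Muller automata is $2^{\Theta(N\lg n)}$ for $2\le k\le n/12$, and $2^{2^{\Theta(n\lg n)}}$ for $k>n/12$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:upper} and Lemma~\ref{lem:known}(c) give a B\"uchi automaton with $2^{O(N\lg n)}$ states.

For the lower bound, let $\calA$ be as in the previous proof, and let $\calB$ be a Muller word automaton equivalent to $\calA^\flat$. Write $\hat w$ for $w$ with every letter doubled. Then $\calB$ accepts $\hat w$ if and only if $\calA$ rejects $t_w$. By Theorem~\ref{thm:simulation}, $\calB$ accepts $\hat w$ if $w$ is safe, and rejects $\hat w$ if $w$ is $\pi$-live for some $\pi$.

Turn $\calB$ into a tree automaton by replacing each transition $(s,a,s')$ with $(s,a,s',s')$. This automaton accepts $t_w$ for every safe $w$. If it accepts a tree, then $\calB$ accepts the labels along each branch, so the tree is not live. Theorem~\ref{thm:lower-muller} now gives $(m!)^{k!}$ states.
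\end{proof}

\begin{corollary}[Muller Tree Complementation: Complexity]
The cost of complementing Muller tree automata with $n$ states is $2^{2^{\Theta(n\lg n)}}$.
\end{corollary}

\begin{proof}
The lower bound is contained in Theorem~\ref{thm:main}. The upper bound is classical. Latest appearance records give an equivalent parity automaton with $2^{O(n\lg n)}$ states~\cite{GH82}, and a parity tree automaton with $M$ states has a complement with $2^{M^{O(1)}}$ states~\cite{EJ91,MS95}.
\end{proof}

The next corollary shows that the factor $k!$ in Kupferman and Vardi's translation into weak alternating automata~\cite{KV98} cannot be avoided, since weak automata are both B\"uchi and co-B\"uchi automata.

\begin{corollary}[Translations between Alternating Automata]
For $2\le k\le n/12$, translating alternating Streett word automata into alternating B\"uchi automata requires $\Omega(k!\cdot n\lg n)$ states. So does translating alternating Rabin word automata into alternating co-B\"uchi automata.
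\end{corollary}

\begin{proof}
An alternating B\"uchi word automaton with $M$ states has an equivalent nondeterministic one with at most $4^M$ states~\cite{MH84}. Apply Theorem~\ref{thm:words}. The second statement is the dual of the first.
\end{proof}

We finally turn to decision problems. The reduction follows the usual scheme of recognizing incorrect encodings of computations. The order $\pi$ supplies the address of the tape cell to be checked.

\begin{theorem}[Decision Problems: Complexity]
\label{thm:decision}
Universality, inclusion and equivalence of Rabin tree automata are 2EXPTIME-complete. Emptiness of alternating Streett word automata is EXPSPACE-complete.
\end{theorem}

\begin{proof}
(Membership.) To decide $\scrL(\calA_1)\subseteq\scrL(\calA_2)$, convert $\calA_1$ to a parity automaton and take its product with the Streett complement of $\calA_2$ from Theorem~\ref{thm:upper}. By Lemma~\ref{lem:known}(c), the product is equivalent to a parity automaton of doubly exponential size with exponentially many priorities. Its emptiness game is a parity game. Such a game with $M$ vertices and $K$ priorities is solved in time $M^{O(K)}$~\cite{EJ99}, which is doubly exponential here. On words, the states of the B\"uchi automaton of Theorem~\ref{thm:words} and the slices have descriptions of exponential length. So an accepting cycle can be found on the fly in exponential space.

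(Hardness.) We use that 2EXPTIME equals alternating exponential space~\cite{CKS81}. Let $\calM$ be an alternating one-tape machine and $u$ an input. We may assume that all computations on $u$ halt and stay within $2^\ell$ cells, where $\ell\ge1$ is polynomial in $|u|$, and that each non-halting configuration has two moves, $0$ and $1$. Configurations are written as words of length $2^\ell$ with exactly one head symbol. The symbol at an address after a move is determined by the move and by the previous symbols at this address and its neighbors.

A \emph{cell} with address $y\in\{0,1\}^\ell$ is the word $(1,y_1)\cdots(\ell,y_\ell)$ followed by a configuration symbol. A \emph{row} is one of the separators $\#_0,\#_1,\$$, followed by the $2^\ell$ cells of a configuration in the order of their addresses. A tree is \emph{well-formed} if it is stuttered and the following hold.
\begin{enumerate}[noitemsep]
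\item Every trace is a sequence of rows. It begins with $\$$ and contains $\$$ infinitely often.
\item Every row that begins with $\$$ holds the initial configuration on $u$. No row is rejecting, and a row is followed by $\$$ if and only if it is accepting.
\item If an even node holds the last letter of a row with a universal configuration, then both $\#_0$ and $\#_1$ occur among its grandchildren.
\end{enumerate}
A B\"uchi tree automaton of polynomial size accepts exactly the trees that are not well-formed. It guesses a branch and a violation on it or at nodes adjacent to it. For a wrongly incremented address, it guesses the offending bit position.

A \emph{fault at $y$} is a downward path that spells two consecutive rows, the second beginning with some $\#_d$, in which the symbol at address $y$ of the second row is not the one determined by the first row and move $d$.

Let $k=2\ell$. For each address letter $a=(r,y_r)$, put $e(a)=\{2r-1,2r\}$, and choose $e$ arbitrarily on the other letters. An order $\pi$ encodes the address $y(\pi)$ whose $r$-th bit is $0$ if and only if $2r-1$ precedes $2r$ in $\pi$. Every address is encoded by some order.

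The guarded automaton $\calC$ may leave $\iota$ at any separator. It guesses a cell of that row, and remembers its symbol and those of its neighbors. It then reads the next separator $\#_d$ and guesses a cell of the second row. In the two guessed cells it reads $(r,0)$ with the guard $2r-1\prec2r$, and $(r,1)$ with the guard $2r\prec2r-1$. All other guards are $\true$. If the symbol in the second cell is not the one predicted, $\calC$ passes through $f_1$ and returns to $\iota$. In all other cases it enters a non-final sink. The automaton has polynomial size. On a trace of a well-formed tree, a $\pi$-run can reach $f_1$ only by finding a fault at $y(\pi)$, and it can find any such fault that begins while it is idle. So a trace without faults is safe, and a trace with infinitely many faults at $y(\pi)$ is $\pi$-live.

Let $\calA$ be the union of $\calA_\calC$ and the automaton for the trees that are not well-formed. It is a Rabin tree automaton computable in polynomial time. We show that $\calA$ is universal if and only if $\calM$ rejects $u$.

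If $\calM$ accepts $u$, encode an accepting computation tree and restart it after every accepting configuration. The result is well-formed and has no faults. It is safe, so $\calA$ rejects it.

Suppose that $\calM$ rejects $u$, and let $t$ be well-formed. Below every node some row begins with $\$$. There is a fault starting at or below the first node of this row, since otherwise the rows up to the next occurrences of $\$$ would form an accepting computation tree. So there is a fault below every node. It follows that for some address $y$ and node $v$, every node below $v$ has a fault at $y$ below it. Otherwise we could treat the finitely many addresses in turn, each time descending to a node with no fault at the current address below it, and would end at a node with no fault below it. Every node below $v$ therefore lies on a branch with infinitely many faults at $y$. Hence $t$ is live, and $\calA$ accepts it.

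This proves the hardness of universality, which is a special case of inclusion and of equivalence. For words, let $\calM$ have no universal states, which captures EXPSPACE. If $\calM$ accepts $u$, the rejected tree above can be chosen of the form $t_w$. So $\scrL(\calA^\flat)$ is nonempty if and only if $\calM$ accepts $u$.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

Figure~\ref{fig:summary} collects the bounds. Passing from words to trees replaces $k$ by $k!$ in the exponent of Rabin complementation. No improvement of determinization on words can remove this gap. The type of the output also starts to matter on trees: Rabin and parity output cost a further factor $\lg N/\lg n$ in the exponent, which is $\Theta(n)$ for $k=\lfloor n/12\rfloor$.

\begin{figure}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Problem & Output & Bound & Source\\ \hline
Rabin complementation, words & B\"uchi & $2^{\Theta(nk\lg n)}$ & \cite{KV05,CZL09}\\ \hline
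Rabin complementation, trees & Streett, Muller & $2^{\Theta(N\lg n)}$ & Theorem~\ref{thm:main}\\
 & Rabin, parity & $2^{\Theta(N\lg N)}$ & \\ \hline
Streett alternation removal, words & all five types & $2^{\Theta(N\lg n)}$ & Theorem~\ref{thm:words}\\ \hline
Streett alternation removal, trees & Streett, Muller & $2^{\Theta(N\lg n)}$ & Theorem~\ref{thm:main}\\
 & Rabin, parity & $2^{\Theta(N\lg N)}$ & \\ \hline
\end{tabular}
\caption{State complexities for $2\le k\le n/12$, where $N=n\cdot k!$.}
\label{fig:summary}
\end{figure}

Two questions remain open. For $k>n/12$ our bounds agree only up to a constant factor in the second exponent, and it would be good to know the first exponent there too. Our witnesses use $O(n^3)$ letters, and we do not know whether the tight bounds persist over a fixed alphabet.

\end{document}
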